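# A convergent derivative expansion of the Polchinski equation and the recovery of reparameterization invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit sequence of smooth cutoffs for which the derivative expansion of the Polchinski equation converges at every order in $\epsilon=4-d$. At the Wilson fixed point, each coefficient of the $\epsilon$-expansions of $\eta$, $\nu$ and $\omega$, computed with at most $2n$ derivatives, differs from its exact value by at most $Cn^s\exp(-n/\ln^2n)$. The same bound holds for the breaking of reparameterization invariance. The results hold order by order in $\epsilon$; no new numerical values in $d=3$ are claimed.

## 1 Introduction

The derivative expansion reduces an exact renormalization group (RG) equation to finitely many differential equations. In exchange, the critical exponents come to depend on the cutoff function and on the normalization $Z(0)$ of the kinetic term at the fixed point (FP). Do these dependences disappear as more derivatives are kept? And do the exponents then approach the right values?

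Comellas [1] studied the Polchinski equation [2] at order $\partial^2$. He fixed $Z(0)$ by making $\eta$ stationary, and chose the cutoff by extending the minimal sensitivity analysis of Ref. [3]. He obtained $\eta=0.042$, $\nu=0.622$ and $\omega=0.754$ in $d=3$, and identified the lack of control over the truncation error as the chief weakness of the method.

Later work has followed two lines. The first modifies the equations at order $\partial^2$. O'Dwyer and Osborn [4] found a truncation that gives the exponents correctly to order $\epsilon$ and $\eta$ to order $\epsilon^2$. They remarked that it was unclear whether any systematic improvement exists. Osborn and Twigg [5] postulated related equations that are exactly reparameterization invariant.

The second line studies high orders. Morris and Tighe [6] showed that, for the Polchinski equation, the expansion of the one-loop $\beta$ function fails to converge with an exponential cutoff but converges with some steeper ones. They left higher loops open. For the effective action they found convergence of the two-loop $\beta$ function, and calculations at order $\partial^6$ give accurate exponents in $d=3$ [7,8]. Morris [9] has recently shown, however, that this expansion diverges from two loops on, for the exponential cutoff and for more general fixed smooth cutoffs.

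Here we prove convergence at all orders in $\epsilon$, for $\eta$ and for the whole $Z_2$-even spectrum of the linearized flow. To our knowledge, no result valid at all loop orders was available for the derivative expansion of either equation. The ansatz and the projection are the standard ones. We use only the freedom to choose the cutoff anew at each order, an idea familiar from order-dependent summation of divergent series [10].

The mechanism is simple. The truncated equation sees the cutoff $K$ through its Taylor coefficients in the tree term and through its integrals in the loop term. Suppose that near the origin $K$ is a polynomial $P$ whose degree is well below the truncation order. Then the projection discards nothing during many orders of perturbation theory, and the only error is the use of $P$ in place of $K$ on tree lines. A Chebyshev polynomial makes this error exponentially small at all the momenta that those lines can carry.

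Section 2 gives the equation and Section 3 solves it near four dimensions. Section 4 establishes the invariance of the exact solution. Section 5 compares it with the truncated one, and Section 6 contains the results. A second-order calculation and a variant with a single cutoff are placed in the Appendices.

## 2 Equation

We consider one real field with a $Z_2$-symmetric action
$$S=\tfrac12\int_p p^2K^{-1}(p^2)\,\phi_{-p}\phi_p+U[\phi],\qquad \int_p\equiv\int\frac{d^dp}{(2\pi)^d},$$
in dimensionless variables, and write $x=p^2$. A *cutoff* is a smooth non-increasing function on $[0,\infty)$ with $K(0)=1$ and $K(x)=0$ for $x\ge1$.

The interaction is specified by its vertices $U_N(p_1,\dots,p_N)$, with $N=2,4,\dots$ and $\sum p_i=0$. They are symmetric, depend only on scalar products, and are smooth in the momenta, which may lie in a Euclidean space of any dimension. The field-independent term is dropped. We denote by $e_2$ the interaction whose only vertex is $U_2=p^2$, and by $e_4$ the one whose only vertex is $U_4=1$.

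For a kernel $w(x)$ define
$$
\begin{aligned}
(\mathcal DU)_N&=\Big(d-N\tfrac{d-2}{2}-p\cdot\partial\Big)U_N,\qquad p\cdot\partial\equiv\sum_ip_i\cdot\partial_{p_i},\\
(\mathcal N_wU)_N&=\sum_iw(p_i^2)\,U_N,\\
(\mathcal L_wU)_N&=\tfrac12\int_qw(q^2)\,U_{N+2}(q,-q,p_1,\dots,p_N),\\
\mathcal T_w(U,V)_N&=\tfrac12\sum_{I}U_{|I|+1}(p_I,-l)\,w(l^2)\,V_{N-|I|+1}(p_{I^c},l).
\end{aligned}\tag{1}
$$
Here $I$ runs over the subsets of $\{1,\dots,N\}$ of odd size, and $l=\sum_{i\in I}p_i$. For a smooth function $P$ with $P(0)=1$ put
$$G_P=-2P',\qquad H_P=\frac{1-P}{x}=-\int_0^1P'(tx)\,dt,\qquad u_P=PH_P,\tag{2}$$
and let
$$E(U,\eta;K,P)=\mathcal DU+\mathcal L_{G_K-\eta u_K}U-\mathcal T_{G_P-\eta u_P}(U,U)-\tfrac\eta2\,\mathcal N_{2P-1}U-\eta\,e_2 .\tag{3}$$

The Polchinski equation is $\dot U=E(U,\eta;K,K)$. The case $P\ne K$ is a tool for the proof.

For $\eta=0$ this is the equation of Ref. [1]. The terms proportional to $\eta$ are arranged as in Ref. [11]. They differ from those of Ref. [1] by the redundant term $-\frac\eta2\int_pu_K(S''_{-p,p}-S'_{-p}S'_p)$, which is a change of field variables and removes $K^{-1}$ from the equation. All our statements refer to the form (3).

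Loop integrals in non-integer dimension have their usual meaning [12]. Let $\mathbb R^D$ contain the external momenta, let $\hat e$ be a unit vector orthogonal to it, and put $\alpha=(d-D)/2$. For any integer $j\ge0$ with $\alpha+j>0$,
$$\int_qf=\frac{\pi^{\alpha}}{(2\pi)^d\,\Gamma(\alpha+j)}\int_{\mathbb R^D}d^Dq'\int_0^\infty dy\;y^{\alpha+j-1}(-\partial_y)^jf(q'+\sqrt y\,\hat e).\tag{4}$$
This integral is analytic in $d$ and independent of $D$ and $j$. It is translation invariant, it obeys $\int_q(d+q\cdot\partial_q)f=0$, and successive integrations commute. All our integrands are smooth and compactly supported.

Let $\Pi_n$ replace each vertex by its Taylor polynomial of degree $2n$. The derivative expansion at order $\partial^{2n}$ is
$$\dot U=\Pi_nE(U,\eta;K,K),\qquad U=\Pi_nU.\tag{5}$$
This is the usual closed system for the potential, for $Z(\varphi)$, and for finitely many further functions of the field. We write the normalization as
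$$Z(0)=1+a,\qquad a=\partial U_2/\partial p^2\big|_{p=0}.$$
As in Ref. [1], eigenvalues are those of the linearization $E'=\partial E/\partial U$ at fixed $\eta$.

## 3 Expansion around four dimensions

We solve $E(U,\eta;K,P)=0$ in formal power series whose coefficients have finitely many non-zero vertices. The induction goes upward in the order and downward in the number of legs, as in Ref. [2].

The linearization at $U=0$, $\eta=0$, $d=4$ is
$$L=(4-N-p\cdot\partial)+\mathcal L_{G_K}\big|_{d=4}.$$
For even $M\ge2$, let $\mathcal E_M$ be the finite-dimensional space of interactions whose $N$-point vertex is a homogeneous polynomial of degree $M-N$. Let $\pi_M$ extract these Taylor terms from a general interaction. In particular, $\mathcal E_4$ is spanned by $e_4$ and $e_2$.

**Lemma 1.**

(i) For $e\in\mathcal E_M$ there is a unique $Je$ with $LJe=(4-M)Je$ and $\pi_MJe=e$. The difference $Je-e$ consists of polynomials with $N+\text{degree}<M$.

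(ii) For any $F$ with finitely many vertices there is a unique pair $(V,\gamma)$, with $\pi_MV=0$ and $\gamma\in\mathcal E_M$, such that
$$(L-4+M)V-J\gamma=F.$$
If $F$ is polynomial, then $V$ is polynomial of no higher degree.

*Proof.* Start from the largest $N$ and descend. Each step is an equation $(\mu-p\cdot\partial)v=f$ with $\mu=M-N$, where $f$ contains the loop of the vertex found in the previous step. The smooth solutions for $f=0$ are the homogeneous polynomials of degree $\mu$.

Let $f_j$ be the Taylor term of degree $j$ of $f$. A solution exists exactly when $f_\mu=0$, and the one without a term of degree $\mu$ is
$$v(p)=\sum_{0\le j<\mu}\frac{f_j(p)}{\mu-j}-\int_0^1\frac{dt}{t^{\mu+1}}\Big(f-\sum_{0\le j\le\mu}f_j\Big)(tp).\tag{6}$$
In (i), $f$ has degree at most $\mu-2$, so $f_\mu=0$. In (ii), $(J\gamma)_N$ equals $\gamma_N$ plus terms fixed in earlier steps, so the condition $f_\mu=0$ determines $\gamma_N$. Neither (6) nor a loop raises the degree of a polynomial. ∎

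**The fixed point.** Take $M=4$ and write $U=J(ge_4+ae_2)+V$ with $\pi_4V=0$, so that $g=U_4(0)$. We first treat $\epsilon$, $g$ and $a$ as independent, and solve $E=\beta Je_4$ for $V$, $\eta$ and $\beta$. Since $Je_2=e_2$, this equation reads
$$LV-J(\beta e_4+\eta e_2)=-\big(E-LU+\eta e_2\big).\tag{7}$$
The right side is at least quadratic in $(\epsilon,U,\eta)$. Lemma 1 therefore gives a unique solution in power series in $(\epsilon,g,a)$ without constant terms. "Order" will always mean total order in the expansion variables.

For $g=0$ only two-point vertices are generated, so $\beta$ is divisible by $g$. The second-order terms, computed in Appendix A, are
$$\beta=\epsilon g-bg^2+\cdots,\qquad\eta=cg^2+\cdots,\tag{8}$$
where, with the integrals taken in $d=4$,
$$b=b_0\int_0^1(-2K')(1-P)\,dx,\qquad b_0=\frac3{16\pi^2},\tag{9}$$
$$c=\frac12\int_q\int_{q'}G_K(q^2)\,G_K(q'^2)\int_0^1t\,P''\big((q'+tq)^2\big)\,dt.\tag{10}$$
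For $P=K$ we have $b=b_0$.

Whenever $b\neq0$, the equation $\beta/g=0$ has a unique solution $g_*(\epsilon,a)=\epsilon/b+\cdots$. Its coefficients of order $k$ are polynomials in $1/b$ and in the coefficients of $\beta$ up to order $k+1$. This is the Wilson FP. Any FP given by series in $(\epsilon,a)$ without constant terms, with normalization $1+a$, satisfies (7) with $\beta=0$. Hence it either has $g=0$ or is the Wilson FP.

**The eigenvalues.** For each $M$ we seek a linear map $W$ from $\mathcal E_M$ to interactions, and a matrix $\Lambda$ on $\mathcal E_M$, such that
$$E'W=W\Lambda,\qquad\pi_MW=1.$$
At order zero $W_0=J$ and $\Lambda_0=4-M$. At order $k$ in $(\epsilon,a)$,
$$(L-4+M)W_k-J\Lambda_k=\sum_{0<j<k}W_j\Lambda_{k-j}-\sum_{0<j\le k}E'_jW_{k-j},\tag{11}$$
which Lemma 1 solves uniquely.

An eigenvector $z$ of $\Lambda$ gives the eigenoperator $Wz$. Conversely, let $E'O=\lambda O$ with $\lambda=4-M+\cdots$, and put $z=\pi_MO$. Then
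$$(E'-\lambda)(O-Wz)+W(\Lambda-\lambda)z=0.$$
Lemma 1(ii), applied at the lowest non-vanishing order, forces $O=Wz$ and $\Lambda z=\lambda z$. Thus $\Lambda$ carries all the eigenvalues that start from $4-M$.

For $M=2$, $\Lambda$ is the number $1/\nu$. For $M=4$ and $k=1$, Eq. (11) is the derivative of the second-order part of (7) with respect to $g$ and $a$. At $a=0$, in the basis $(e_4,e_2)$, this gives
$$\Lambda=\epsilon\begin{pmatrix}-1&0\\2c/b&0\end{pmatrix}+O(\epsilon^2).\tag{12}$$
The two eigenvalues are $-\omega=-\epsilon+\cdots$ and the redundant eigenvalue $\lambda_{\rm red}=O(\epsilon^2)$. The eigenvalues of $\Lambda/\epsilon$ differ by exactly $1$ at $\epsilon=0$. Hence the order-$k$ coefficients of $\omega$ and $\lambda_{\rm red}$ are polynomials in the coefficients of $\Lambda$ up to order $k$.

The same construction solves the truncated equation (5) when $n\ge1$ and $2n\ge M-2$. One only has to apply $\Pi_n$ to the right sides of (7) and (11).

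## 4 The anomalous dimension $\eta$

The exact equation is known to have a line of equivalent FPs, a marginal redundant operator, and exponents independent of the cutoff [4,13,14]. We need these facts for the series just constructed, so we include a proof.

**Proposition 2.** For $P=K$, the series $\eta$ and the characteristic polynomials $\det(\lambda-\Lambda)$ are independent of $a$ and of the cutoff. Moreover $\lambda_{\rm red}=0$.

*Proof.* Put $B_w(U)=\mathcal L_wU-\mathcal T_w(U,U)$. Then
$$E=\mathcal D+B_{G_K}-\tfrac\eta2Y,\qquad Y=\mathcal N_{2K-1}+2B_{u_K}+2e_2 .$$
Regard these as vector fields on the space of interactions, with bracket $[X_1,X_2]=X_1'X_2-X_2'X_1$. From (1) and the properties of (4),
$$
\begin{gathered}
[B_w,B_v]=0,\qquad[B_w,\mathcal N_v]=2B_{wv},\qquad[B_w,e_2]=-\mathcal N_{xw},\\
[\mathcal D,B_w]=-2B_{(xw)'},\qquad[\mathcal D,\mathcal N_v]=-2\mathcal N_{xv'},\qquad[\mathcal D,e_2]=0.
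\end{gathered}
$$
The first line gives the commutators of $\frac12\int w\,\delta^2/\delta\phi^2$, $\int v\,\phi\,\delta/\delta\phi$ and $-\frac12\int p^2\phi^2$ acting on $e^{-U}$. The second line is dimensional analysis. It follows that
$$[E,Y]=-4\mathcal N_{xK'}-4B_{(K-K^2)'}+2B_{G_K(2K-1)}-2\mathcal N_{xG_K}=0.\tag{13}$$

Next join two cutoffs by $K_t=(1-t)K_0+tK_1$, and let $\kappa=(K_0-K_1)/x$. This kernel is smooth and compactly supported. We have
$$[B_\kappa,\mathcal D]=2B_{(x\kappa)'}=\partial_tB_{G_{K_t}},\qquad[B_\kappa,Y]=2B_{\kappa(2K_t-1)}-2\mathcal N_{x\kappa}=\partial_tY.$$
At fixed $\eta$, therefore,
$$\partial_tE_t=[B_\kappa,E_t].\tag{14}$$

Let $\Phi_t$ be the flow of $B_\kappa$. At each order it is polynomial in $t$, because $\mathcal L_\kappa$ lowers the number of legs. By (14), $E_t(\Phi_tU)$ obeys the linearized flow equation, so $E_t\circ\Phi_t=\Phi_t'E_0$. Likewise, by (13), the flow $\Psi_\tau$ of $Y$, taken as a power series in $\tau$, satisfies $E_1\circ\Psi_\tau=\Psi_\tau'E_1$.

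Apply $\Psi_\tau\circ\Phi_1$ to the Wilson FP of $K_0$ with $a=0$. The result is a FP of $K_1$ with the same $\eta$ and with $g=\epsilon/b_0+\cdots$. Since $\Psi_\tau U=U+2\tau e_2+\cdots$, we can choose a series $\tau(\epsilon,a)$ that gives it normalization $1+a$. By uniqueness it is the Wilson FP of $K_1$. This proves the claim for $\eta$.

The derivative $T$ of $\Psi_\tau\circ\Phi_1$ intertwines the two linearizations. At order zero $T=\exp\mathcal L_\kappa$, so $\pi_MTW=1+\cdots$ is invertible. Then $TW(\pi_MTW)^{-1}$ solves the eigenvalue problem at the new FP, with a matrix conjugate to $\Lambda$. The characteristic polynomials therefore agree.

Finally, (13) gives $E'Y=0$ at a FP, and $Y=2e_2+\cdots\neq0$. Hence $\lambda_{\rm red}=0$. ∎

We call these cutoff-independent series the *exact* ones.

## 5 Locally polynomial RG transformations

Fix an order $k\ge1$ and a level $M$, and set
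$$\rho=k+\max(2,M/2).$$
We compare the truncated and exact equations in two steps, passing through the auxiliary equation with $P\ne K$.

**Lemma 3.** Let $P$ be a polynomial of degree at most $m$, where $m\ge1$. Suppose that $K-P=O(x^{n+2})$ at the origin and that $n\ge\rho m$. If the coefficient (9) is non-zero, then the truncated equation (5) has a Wilson FP. Through order $k$, its $\eta$ and $\Lambda$ equal those of the untruncated equation $E(U,\eta;K,P)=0$.

*Proof.* The kernels built from $K$ and from $P$ agree through $x^n$. Hence $\Pi_nE(U,\eta;K,K)=\Pi_nE(U,\eta;K,P)$, and it remains to show that $\Pi_n$ discards nothing.

Count degrees in powers of $p^2$. The kernels $G_P$, $2P-1$ and $u_P$ have degrees at most $m-1$, $m$ and $2m-1$. We claim that at order $j$ in $(\epsilon,g,a)$, both $U$ and the right side of (7) have degree at most $(j-1)m+1$. This holds for $j=1$. At order $j$, since $\eta$ has no constant term, the terms that raise the degree obey the bounds
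$$
\begin{aligned}
\mathcal T_{G_P}(U,U):&\quad (j-2)m+2+(m-1),\\
\eta\,\mathcal T_{u_P}(U,U):&\quad (j-3)m+2+(2m-1),\\
\eta\,\mathcal N_{2P-1}U:&\quad (j-2)m+1+m.
\end{aligned}
$$
Each bound equals $(j-1)m+1$, and Lemma 1 completes the induction. Through order $k+1$ the degree is at most $km+1\le n$. The two FPs therefore agree through order $k$.

The same count shows that $E'_j$ raises the degree by at most $jm$. Hence $W_j$, and the right side of (11) at order $j$, have degree at most $jm+M/2-1$. For $j\le k$ this is at most $\rho m\le n$. ∎

The second step uses the fact that, at a fixed order, tree lines carry bounded momenta. Write
$$\|f\|_s=\max_{0\le j\le s}\ \sup_{0\le x\le\rho^2}|f^{(j)}(x)|.$$

**Lemma 4.** There are constants $C$ and $s$, depending only on $k$ and $M$, with the following property. Let $K$ be a cutoff, and let $P$ be smooth with $P(0)=1$ and $b\ge b_0/2$. Put $\Theta=\|K\|_s+\|P\|_s$. Then every coefficient $X(K,P)$ of order at most $k$ in $\eta$ or $\Lambda$ satisfies
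$$|X(K,P)|\le C\Theta^s,\qquad|X(K,P)-X(K,K)|\le C\Theta^s\,\|K-P\|_s.\tag{15}$$

*Proof.* Assign an index $\ell$ to each $N$-point coefficient of order $j$:
$$\ell=j+1-N/2\quad\text{for }U,\qquad\qquad\ell=j+(M-N)/2\quad\text{for }W.$$
A loop raises $\ell$ by at least one. A tree product has index at least the sum of those of its factors. No other operation lowers $\ell$, including the substitution $g=g_*$. By induction, $\ell\ge0$ for all non-zero coefficients. We need $U$ through order $k+1$ and $W$ through order $k$, so $\ell<\rho$ throughout.

We estimate a coefficient of index $\ell$ on the set
$$\Omega_\ell=\Big\{p:\ \sum_ip_i=0,\ \ \sum_i|p_i|\le2(\rho-\ell)\Big\},$$
using the suprema of its derivatives, up to a finite order, along unit directions. Each operation in (7) and (11) is bounded in these seminorms, with a finite loss of derivatives.

*Trees and leg factors.* In (1), $|l|$ is at most $\sum_{i\in I}|p_i|$ and at most $\sum_{i\notin I}|p_i|$. So the sum of the moduli of the arguments of either factor is at most $\sum_i|p_i|$, and each factor is evaluated inside its own set. Also $|l|\le\rho$ and $|p_i|\le\rho$. Thus $P$ is needed only on $[0,\rho^2]$, and the Leibniz rule gives the bound.

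*Loops.* The kernel vanishes for $|q|\ge1$. For $p\in\Omega_\ell$, the arguments $(q,-q,p)$ therefore lie in $\Omega_{\ell-1}$, as required. To bound a derivative of order $r$, use (4) with $D=N(r+1)$, so that $\mathbb R^D$ contains the momenta and the directions of differentiation. The integrand is an even function $h(z)$ of $z=\sqrt y$, and
$$\partial_yh=\frac{h'(z)}{2z}=\frac12\int_0^1h''(tz)\,dt.$$
So $j$ derivatives in $y$ are bounded by $2j$ derivatives in $q$ on the unit ball. Expanding (4) in $\epsilon$ only introduces integrable powers of $\ln y$.

*Inversion.* Each $\Omega_\ell$ is star-shaped about the origin. Taylor's theorem bounds $\pi_M$ and the map (6), with a loss of at most $\max(\mu+1,0)$ derivatives.

The recursion has finitely many steps, and the kernels (2) are linear or bilinear in $K$ or $P$. Hence $X$ is a finite sum of bounded multilinear expressions in $K$ and $P$, multiplied by powers of $1/b$. This gives the first inequality. For the second, replace $P$ by $K$ in one factor at a time, and use $|1/b-1/b_0|\le2|b-b_0|/b_0^2$ together with (9). ∎

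## 6 Results

### 6.1 Choice of cutoff

Fix a smooth non-increasing function $\chi$ equal to $1$ on $[0,\frac34]$ and to $0$ on $[1,\infty)$. For integers $R\ge3$ and $n\ge2R^2$ define
$$m=\Big\lfloor\frac nR\Big\rfloor,\qquad\xi(x)=1+\frac{2(1-x)}{R^2-1},\qquad P(x)=\frac{T_m(\xi(x))}{T_m(\xi(0))},\qquad K_{n,R}=\chi P,\tag{16}$$
where $T_m$ is the Chebyshev polynomial. This use of $T_m$, to obtain a peak with uniformly small side lobes, goes back to Dolph [15].

On $[0,1]$ we have $\xi\ge1$, so $P$ is positive and decreasing there. Thus $K=K_{n,R}$ is a cutoff, and it equals $P$ near the origin.

On the same interval write $\xi=\cosh\theta$, so that $\theta(x)=2\,\mathrm{arsinh}(z\sqrt{1-x})$ with $z=(R^2-1)^{-1/2}$. Then
$$\theta(0)-\theta(\tfrac34)=2\int_{z/2}^z\frac{dt}{\sqrt{1+t^2}}\ge\frac z{\sqrt{1+z^2}}=\frac1R.$$
On $[1,R^2]$ we have $|\xi|\le1$ and hence $|T_m(\xi)|\le1$. Therefore
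$$\sup_{[0,R^2]}|P|=1,\qquad\sup_{[3/4,R^2]}|P|=P(\tfrac34)=\frac{\cosh m\theta(\frac34)}{\cosh m\theta(0)}\le2e^{-m/R}.$$

Markov's inequality states that a polynomial $Q$ of degree at most $m$ on an interval $I$ obeys $\sup_I|Q'|\le2m^2|I|^{-1}\sup_I|Q|$. Apply it repeatedly on both intervals, and note that $K-P=(\chi-1)P$ vanishes on $[0,\frac34]$. For $\rho\le R$ we obtain
$$\|K\|_s+\|P\|_s\le C_sm^{2s},\qquad\|K-P\|_s\le C_sm^{2s}e^{-m/R},\tag{17}$$
where $C_s$ depends only on $s$ and $\chi$.

Finally, since $m\ge2R$, Eq. (9) gives
$$\Big|\frac b{b_0}-1\Big|=\int_{3/4}^1(-2K')(P-K)\,dx\le2P(\tfrac34)^2\le8e^{-2m/R}<\frac12.\tag{18}$$

### 6.2 Ising universality class: critical indices

Let $[\epsilon^ia^j]X$ denote a Taylor coefficient of $X$. A superscript $(n)$ marks quantities computed from the order-$\partial^{2n}$ equation (5) with the cutoff $K_{n,R}$. Quantities without it are exact.

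**Theorem.** For each $k\ge1$ and each even $M\ge2$ there are constants $C$ and $s$, depending only on $k$, $M$ and $\chi$, such that the following holds whenever
$$R\ge k+\max(2,M/2),\qquad n\ge2R^2 .$$
The truncated equation has a unique Wilson FP as a power series in $\epsilon$ and $a=Z(0)-1$. If $X$ is $\eta$, or any coefficient of the characteristic polynomial of $\Lambda$ at level $M$, then
$$\Big|[\epsilon^ia^j]\big(X^{(n)}-X\big)\Big|\le C\,n^s\,e^{-n/R^2}\qquad\text{for }i+j\le k.\tag{19}$$
At $a=0$ the same bound holds for $X=\nu$, $\omega$ and $\lambda_{\rm red}$.

*Proof.* We have $K=P$ near the origin, $n\ge Rm\ge\rho m$, and $b\ge b_0/2$ by (18). Lemma 3 shows that the truncated FP exists, and identifies its coefficients of order at most $k$ with those of the pair $(K,P)$.

By Lemma 4 and (17), these differ from the coefficients of the pair $(K,K)$ by at most $e^{-m/R}$ times a constant and a fixed power of $m$. Since $n/R-1<m\le n$, this bound has the form (19).

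The coefficients of the characteristic polynomial are polynomials in those of $\Lambda$. At $a=0$, so are those of $\nu$, $\omega$ and $\lambda_{\rm red}$, by Section 3. The two inequalities (15) extend the bound to such polynomials. By Proposition 2, the values for $(K,K)$ are the exact ones, whatever $n$ and $R$ may be. ∎

For fixed $R$, all orders up to $\epsilon^{R-2}$ in $\eta$, $\nu$ and $\omega$ converge geometrically in $n$. The constants do not depend on $R$, so we may also let $R$ grow.

**Corollary.** At order $\partial^{2n}$ use the cutoff $K_{n,R}$ with $R=\lfloor\ln n\rfloor$. For every $i$, and all sufficiently large $n$,
$$\Big|[\epsilon^i]\big(X^{(n)}-X\big)\Big|\le C_i\,n^{s_i}\,e^{-n/\ln^2n},\qquad X=\eta,\ \nu,\ \omega,$$
at $Z(0)=1$. A bound of the same form holds for every $\epsilon$-coefficient of
$$\lambda^{(n)}_{\rm red}\qquad\text{and}\qquad\frac{\partial^j\eta^{(n)}}{\partial Z(0)^j}\bigg|_{Z(0)=1},\quad j=1,2,\dots$$

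The last statement follows because the exact quantities vanish, by Proposition 2. In Ref. [1], $Z(0)$ has to be tuned to make the first derivative of $\eta$ vanish. Here all its derivatives tend to zero without tuning.

### 6.3 Accuracy

For the leading coefficient of $\eta$ the constants can be written out. At $a=0$, Eq. (8) gives $[\epsilon^2]\eta=c/b^2$.

To find the exact value, take $K=P=\chi(x)e^{-\zeta x}$ and let $\zeta\to\infty$. By Proposition 2 the result does not depend on $\zeta$. Since (10) is invariant under rescaling of momenta, we may evaluate it with $K=P=e^{-x}$. The Gaussian integrals give
$$c=\frac2{(16\pi^2)^2}\int_0^1\frac{t\,dt}{(2+t^2)^2}=\frac1{6(16\pi^2)^2},\qquad\frac c{b_0^2}=\frac1{54},$$
which is the known coefficient.

At order $\partial^2$, Eqs. (9) and (10) hold with $P$ equal to the quadratic Taylor polynomial of $K$, because the order-$g^2$ vertices of Appendix A then have only two derivatives. In terms of the parameters of Ref. [1],
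$$A=-K'(0)\,\frac{\int_qq^2K'}{\int_qK'},\qquad B=\frac{K''(0)}{K'(0)^2},$$
one finds at $Z(0)=1$ (compare Ref. [4], Section 6)
$$[\epsilon^2]\,\eta=\frac{B}{36\,(1-AB/2)^2}.\tag{20}$$
At that order, even the leading coefficient depends on the choice of cutoff.

For the cutoffs (16), we use $\int_qG_K\le2/(16\pi^2)$ and $|q'+tq|\le2$ in (10). The result is
$$\bigg|\Big(\frac b{b_0}\Big)^2[\epsilon^2]\,\eta^{(n)}-\frac1{54}\bigg|\le\frac19\sup_{[0,4]}|P''-K''|,$$
where $b/b_0$ is bounded by (18) and the right side is $O(m^4e^{-m/R})$.

### 6.4 Discussion

The table compares the results for the Polchinski equation.

| Scheme | Agreement with exact perturbative results | Reparameterization invariance |
|---|---|---|
| Order $\partial^2$ [1] | leading term of $\eta$ depends on the cutoff, Eq. (20) | imposed to first order in $Z(0)$ |
| Modified order $\partial^2$ [4,5] | exponents to order $\epsilon$, $\eta$ to order $\epsilon^2$ | exact in [5] |
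| Steep fixed cutoffs, $n\to\infty$ [6] | one-loop $\beta$ function | — |
| Cutoffs (16), $n\to\infty$ | every order in $\epsilon$, with error (19) | recovered to every order in $Z(0)-1$ |

There is no conflict with the divergences found in Refs. [6,9], where the cutoff is held fixed as $n$ grows. Those results do not exclude convergence when the cutoff is chosen anew at each order. Appendix B shows that even a single smooth cutoff can give convergence at all orders in $\epsilon$, along a subsequence of truncations.

The theorem has three limitations. First, it concerns Taylor coefficients in $\epsilon$ and $Z(0)-1$, with constants that depend on the order. It does not prove convergence at $\epsilon=1$, or at a fixed $Z(0)\neq1$. Second, the sufficient conditions on $n$ lie far beyond the orders used in practice. Equation (5) with the cutoffs (16) is well defined in $d=3$, but we have not solved it there, and the most precise exponents remain those of the conformal bootstrap [16]. Third, the proof uses the fact that the Polchinski equation expands the cutoff only about zero momentum. It does not carry over directly to the effective action.

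## A Second order

We derive Eqs. (8)–(10). All integrals are four-dimensional. We write $G=G_P$ and $H=H_P$, so that $G=2(xH)'$. In particular $G(0)=2H(0)$ and $G'(0)=4H'(0)$.

At first order $\beta=\eta=0$ and
$$U_4=g,\qquad U_2=\sigma g+ap^2,\qquad\sigma=-\tfrac14\int_qG_K.$$

At second order the six-point equation is $(-2-p\cdot\partial)U_6=g^2\sum G(l^2)$, summed over the ten three-particle channels. Its solution is $U_6=-g^2\sum H(l^2)$.

Put $I(l)=\int_qG_K(q^2)H((q+l)^2)$. When two legs of $U_6$ are closed, six channels carry the loop momentum and four do not. The four-point equation is then
$$-p\cdot\partial\,U_4+\epsilon g-g^2\sum_lI(l)+\sum_i\Big[2\sigma g^2H(p_i^2)-g(\sigma g+ap_i^2)\,G(p_i^2)\Big]=\beta,$$
where $l$ runs over the three two-particle channels. At $p=0$ it gives $\beta=\epsilon g-3I(0)g^2$. Since $\int_q=(16\pi^2)^{-1}\int x\,dx$, this yields (9). The rest of the equation gives the second-order vertex
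$$U_4=-\sum_i\Big[\sigma g^2\big(H(p_i^2)-H(0)\big)+ag\,p_i^2H(p_i^2)\Big]-g^2\sum_lF(l),$$
with
$$F(l)=\int_0^1\big(I(tl)-I(0)\big)\frac{dt}t .$$

Now take the coefficient of $p^2$ in the two-point equation. The loop of the first sum contributes $4\sigma\big[\sigma g^2H'(0)+agH(0)\big]$. The tree term contributes $-\sigma^2g^2G'(0)-2\sigma agG(0)$. These cancel, leaving
$$\eta=-\frac{g^2}8\int_qG_K(q^2)\,\nabla^2F(q).$$
In four dimensions $\nabla^2H=4(xH)''=-4P''$, which gives (10).

## B A single cutoff

**Proposition 5.** There are a cutoff $K$ and integers $n_i\to\infty$ such that all the coefficients considered in the Theorem, computed with $K$ at order $\partial^{2n_i}$, converge to their exact values.

*Proof.* We adapt Fekete's construction of universal power series; see Ref. [17]. Start with $P_0=1-x$, $K_0=\chi P_0$ and $n_0=1$. Suppose that the cutoff $K_{i-1}$ equals the polynomial $P_{i-1}$ near the origin, and that $n_{i-1}\ge i$.

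The function $(K_{i-1}-P_{i-1})/x^{n_{i-1}+2}$ is smooth. Approximating it by Weierstrass's theorem gives a polynomial
$$P_i=P_{i-1}+O(x^{n_{i-1}+2})$$
within $2^{-i}$ of $K_{i-1}$ in $C^i[0,i^2]$. Set
$$K_i=K_{i-1}+\chi(x/\delta)\,(P_i-P_{i-1}),\qquad n_i=\max(i\deg P_i,\ n_{i-1}+1).$$
The added term is $O(\delta^2)$ in $C^i$, so for small $\delta$ its norm is below $2^{-i}$. The function $K_i$ equals $P_i$ near the origin. It is still a cutoff for small $\delta$, because $K_{i-1}'(0)=-1$.

The $K_i$ converge with all their derivatives to a cutoff $K$. It satisfies $K-P_i=O(x^{n_i+2})$, and $K-P_i$ has norm at most $3\cdot2^{-i}$ in $C^i[0,i^2]$. For fixed $k$ and $M$, Lemmas 3 and 4 apply to $(K,P_i)$ once $i$ is large, with $\Theta$ bounded. By Proposition 2, the error with respect to the exact coefficients is $O(2^{-i})$. ∎
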